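\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Maximally superintegrable systems in a static electromagnetic field: integrals of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a classical charged particle in three-dimensional Euclidean space. The magnetic field $B\not\equiv0$ and the potential $V$ are rational functions of the coordinates and of the distances from finitely many points. We ask when there are five independent integrals polynomial in the momenta. No symmetry, separability or bound on the order is assumed. We prove that $B$ is then a polynomial field plus at most one Dirac monopole. If at infinity $B$ is bounded or $V\ge -C|x|^2$, we find all such systems. They are the resonant linear systems, the same with one inverse square term, the Kepler problem with a monopole, and the oscillator with a monopole in a resonant uniform field.
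\end{abstract}

\section{Introduction}

This article classifies the maximally superintegrable motions of a charged particle in Euclidean space $E_3$ for a wide class of static fields. It makes no assumption on the order or on the structure of the integrals.

A classical system with three degrees of freedom will be called \emph{maximally superintegrable} if, over some open ball, it has five functionally independent integrals that are polynomials in the momenta with smooth coefficients. For scalar potentials the search for such systems goes back to \cite{MSVW,Evans} and is reviewed in \cite{MPW}. For magnetic fields in the plane see \cite{BW,EM}.

The systematic study of the magnetic problem in $E_3$ was begun by Marchesiello, \v Snobl and Winternitz \cite{MSW}. They assumed two first order integrals and looked for further ones of order at most two. Later classifications prescribe a commuting pair of Cartesian \cite{MS20}, cylindrical \cite{KMS} or other axially symmetric type \cite{BS,BKS}. Integrals of order four occur for a monopole \cite{LMV}, and integrals of arbitrarily high order for a uniform field \cite{MS18,BKS}. We know of no published classification without such a prescribed pair, even at second order (compare \cite{EM}).

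We use the Hamiltonian and the units of \cite{MSW},
\begin{equation}\label{ham}
H=\tfrac12\,v\cdot v+V(x),\qquad v=p+A(x),\qquad B=\nabla\times A .
\end{equation}
We also regard $A$ as a 1-form and write $F=dA$. The motion is generated by
\[
\xi=v\cdot\partial_x+(B\times v-\nabla V)\cdot\partial_v .
\]
The class of fields is
\begin{equation}\label{class}
B_1,B_2,B_3,V\in\R(x_1,x_2,x_3,r_1,\dots,r_N),\qquad r_j=|x-a_j|,\qquad B\not\equiv0,
\end{equation}
where $a_1,\dots,a_N\in\R^3$ are distinct points. It contains all rational fields and all finite superpositions of point multipoles. We shall prove the following two results.

\begin{theorem}\label{T1}
If a system \eqref{ham}, \eqref{class} is maximally superintegrable, then
\[
B=g\,\frac{x-a}{|x-a|^3}+B_0(x),
\]
where $g\in\R$, $a\in\R^3$ and $B_0$ is a polynomial field.
\end{theorem}

Call linear equations of motion $\dot z=Mz+z_0$ \emph{resonant} in either of two cases: $M$ is nilpotent; or $z_0\in\operatorname{im}M$, $M$ is diagonalizable and its eigenvalues are rational multiples of one complex number.

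\begin{theorem}\label{T2}
Assume \eqref{class}, and assume that outside some ball either $B$ is bounded or $V\ge-C|x|^2$. The system is maximally superintegrable if and only if, up to a Euclidean transformation and a constant in $V$, it is one of the following, where $r=|x|$ and $g\ne0$.
\begin{enumerate}
\item[(I)] $B$ is constant, $V$ is a polynomial of degree at most two, and the equations of motion are resonant.
\item[(II)] $B=(0,0,b)$ and $V=V_1(x_1,x_2)+\frac12\kappa x_3^2+c/x_3^2$, where the system with $c=0$ is of type (I).
\item[(III)] $B=g\,x/r^3$ and $V=g^2/(2r^2)+Q/r$.
\item[(IV)] $B=g\,x/r^3+(0,0,2\Omega)$ and
\[
V=\frac{g^2}{2r^2}+g\Omega\frac{x_3}{r}+\frac\kappa2r^2-\frac{\Omega^2}2(x_1^2+x_2^2),
\]
where either $\Omega=0$, or $\kappa>0$ and $\Omega/\sqrt\kappa\in\Q$.
\end{enumerate}
\end{theorem}

What is new is the completeness of this list. Systems of types (I) and (II) appear in \cite{MS18,MS20,BKS}, and (III) is the system of \cite{MC}. System (IV) is the oscillator of \cite{MC,LMV} seen from a rotating frame, a device used in \cite{BKS}.

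The proof follows the trajectories in the complex domain, as in Ziglin's theory \cite{Zig} and its application to superintegrability \cite{MPY}. The dot product is extended complex bilinearly. A vector $n$ is \emph{isotropic} if $n\cdot n=0$, and a plane is isotropic if its normal is. The fields \eqref{class} branch only on the complex cones $r_j=0$. A \emph{sheet} is a local choice of the signs of the $r_j$.

\section{The conditions for maximal superintegrability}

\subsection{Algebraic form of the integrals}\label{alg}

Let $B\not\equiv0$ and $V$ be real analytic, and let the system be maximally superintegrable. We first show that the coefficients of the integrals are algebraic functions of $x$. They are analytic, because the determining equations are triangular with the Killing operator, whose symbol is injective, on the diagonal.

The potential is not constant. Otherwise every point with $v=0$ would be an equilibrium. By Ziglin's lemma \cite{Zig}, the lowest Taylor terms of suitable polynomials in the integrals are five independent polynomial integrals of the linearization there. At a point with $B\ne0$ this is impossible, since helices are not algebraic curves.

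Let $\M$ be the algebraic closure of the field of meromorphic functions on a small complex ball. Finitely many of its elements can be treated as holomorphic functions near a generic point. Let $K\subset\M(v)$ be the field of integrals.

\paragraph{A dimension count.}
A related count for geodesic flows appears in \cite{Mat}. Let $\Pi$ be the whole phase space, or a hypersurface $\pi=0$ tangent to $\xi$, with $\pi\in\M[v]$ irreducible. In the second case assume that $\pi$ is not $n(x)\cdot v$ with $n$ isotropic. Call a function on $\Pi$, rational in $v$, \emph{invariant} if it is annihilated by $\xi$ and, in the second case, by $\{\pi,\cdot\}$. We claim that functionally dependent invariants $f_1,\dots,f_m$ are algebraically dependent over $\C$.

Fix a generic point $(x_0,v_0)\in\Pi$, and let $\Pi_0$ be the irreducible fibre over $x_0$. Let $G\not\equiv0$ be a polynomial of degree at most $d$ in the $f_i$. Up to a power of a fixed denominator, $G$ is a polynomial of degree $O(d)$ in $v$. Reduce this polynomial modulo $\pi$ and expand it in $h=x-x_0$. Let $G_j(h,v)$, $v\in\Pi_0$, be the lowest term, homogeneous of degree $j$ in $h$. Invariance gives $v\cdot\partial_hG_j=0$, and in the second case also $\partial_v\pi\cdot\partial_hG_j=0$.

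By B\'ezout's theorem, a nonzero polynomial function of degree $O(d)$ on $\Pi_0$ vanishes to order at most $Cd$ at a smooth point. For $h\in\Pi_0$ the function $v\mapsto G_j(h,v)=G_j(h-v,v)$ vanishes to order $j$ at $v=h$. If $j>Cd$, it therefore vanishes identically, and $G_j(\cdot,v)=0$ on $\C\Pi_0+\C v$. This set is Zariski dense unless $\Pi_0$ is a plane $n\cdot v=0$. For such a plane, $G_j$ is also invariant under translation by the transversal vector $n$. In both cases $G_j=0$, which is false.

So $j\le Cd$, and $G$ vanishes to order at most $2Cd$ at $(x_0,v_0)$. But the $f_i$ have rank less than $m$, so vanishing to a higher order imposes only $O(d^{m-1})$ linear conditions on $\binom{d+m}{m}$ coefficients. This proves the claim.

\paragraph{Integrals adapted to a divisor.}
Let $\nu$ be the order of vanishing along such a hypersurface $\Pi$, and suppose that all integrals regular on $\Pi$ restrict to invariants. Alternatively let $\nu=-\deg_v$; the residues are then integrals of free motion of degree zero. In both cases the claim shows that the residue field of $\nu|_K$ has transcendence degree $m\le4$. Hence $\nu|_K$ is not trivial.

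Let $f_0\in K$ be a uniformizer, and let $f_1,\dots,f_m\in K$ lift a transcendence basis of the residue field. By Hensel's lemma, every $f\in K$ is a Laurent series in $f_0$ with coefficients algebraic over $\C(f_1,\dots,f_m)$. So $df$ lies in the span of $df_0,\dots,df_m$, and $m=4$. By the claim, the residues of $f_1,\dots,f_4$ are functionally independent.

\paragraph{Derivations.}
Let $\delta$ be any derivation of $\M$ over $\C(x)$, extended by $\delta v=0$. By the claim, $K$ is algebraic over the field generated by five integrals. So there is a vector field $Z$ with coefficients in $\M(v)$, unique modulo $\xi$, such that $Zf=\delta f$ for all $f\in K$. For each irreducible $\pi\in\M[v]$, we show that $Z$ can be chosen regular along $\pi=0$. There are three cases.
\begin{itemize}
\item Some integral $f$, regular along $\pi=0$, has $\{f,\pi\}\ne0$ there. Among the nonzero forms $dg_1\wedge\dots\wedge dg_5$, with $g_i\in K$ regular, take one of least order in $\pi$. If this order were positive, the Lie derivative along $\{f,\cdot\}$ would have lower order, while being a sum of such forms. So the $dg_i$ are independent on $\pi=0$, and $Zg_i=\delta g_i$ has a regular solution.

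\item There is no such $f$, and $\pi$ is not an isotropic linear form. Taking $f=H$ shows that $\xi$ is tangent to $\pi=0$, so adapted integrals exist. The forms $\pi\,df_0/f_0,df_1,\dots,df_4$ are independent on $\pi=0$, and $\pi\,\delta f_0/f_0,\delta f_1,\dots,\delta f_4$ are regular. Again $Z$ can be chosen regular.

\item There is no such $f$, and $\pi=n\cdot v$ with $n$ isotropic. This case does not occur. Tangency of $\xi$ gives $n\cdot\nabla V=0$, $n\times B\parallel n$, and $v\cdot\partial_vn=0$ for $v\perp n$, where $\partial_v$ now denotes the directional derivative in $x$. Since $B$ is real, $n\cdot B=0$. Thus $B$ is parallel to the unit normal $e$ of the level surfaces of $V$. Taking $v=e$ and $v=e+n$ shows that the normal curves are straight and the surfaces umbilic. They are therefore parallel planes or concentric spheres.

It follows that $H_\perp=\frac12(v_1^2+v_2^2)$, respectively $\frac12|x\times v|^2$, is an integral proportional to $\pi\bar\pi$. Put $D=\{\cdot,H_\perp\}$. For a real polynomial integral $X$, the function $DX$ vanishes on $\pi=0$. So $DX=H_\perp X'$ with an integral $X'$ of lower order, and $D^kX=0$ for large $k$.

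Rescale the tangential velocity by $\ep$. Then $D=b\,\partial_\chi+\ep D_1$, where $\chi$ is the gyration angle and $b\neq0$. A formal near-identity change of the tangential variables makes $D$ commute with $\partial_\chi$ to all orders \cite{Kru}. Then $D$ is injective on every nonzero Fourier mode, so $\partial_\chi X=0$. Five independent integrals cannot be annihilated by both $\xi$ and $\partial_\chi$.
\end{itemize}

Now use the integrals $f_1,\dots,f_4$ adapted to $\nu=-\deg_v$, together with $H$. By the claim for free motion, the residues of the $f_i$ are algebraic over $\C(v,x\times v)$, so $\delta$ annihilates them. Thus $\delta f_i$ and $\delta H/H$ have negative degree in $v$. We can then choose $Z$ with $\deg Zx\le-1$ and $\deg Zv\le0$.

The vector $Zx\times v$ does not depend on the choice of $Z$. It is therefore a polynomial in $v$ of degree at most zero, and it is orthogonal to $v$. So it vanishes, and we may take $Zx=0$. Then $Zv$ is likewise independent of $v$, and $v\cdot Zv=\delta H=\delta V$ forces $Z=0$. Hence every $\delta$ annihilates $K$. \emph{The integrals, and with them $V$ and $B$, are algebraic functions.}

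\subsection{Limits}\label{lim}

A vector field with algebraic coefficients in dimension $n$ is \emph{algebraically integrable} if it has $n-1$ independent algebraic integrals. Equivalently, its generic trajectories lie on algebraic curves \cite{Bon}. This property survives finite coverings, algebraic changes of time and projections.

It also passes to an invariant hypersurface. Indeed, restrict the valuation of the hypersurface to the field of integrals. The transcendence degree of the residue field drops by at most one, so $n-2$ independent integrals remain. Treating a parameter $\ep$ as a variable, we see that the property passes to the limit $\ep\to0$ in an algebraic family.

Let $\Phi_\ep$ be an algebraic family of complex similarities of ratio $\ep^\rho$. The fields
\[
\ep^{-\rho-\sigma}\Phi_\ep^*F,\qquad \ep^{-2\sigma}\Phi_\ep^*V
\]
describe the original system in other units. Take the largest $\sigma$ for which both have finite limits. We call the limit a \emph{contraction}; it is algebraically integrable. Dilations towards a point, or towards infinity, give contractions with $B$ homogeneous of degree $\sigma-1$ and $V$ of degree $2\sigma$. (At infinity we change the sign of $\sigma$.)

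The functions $t$ and $e^{\lambda t}$, $\lambda\ne0$, are algebraically independent, and so are exponentials with incommensurable exponents. Hence a linear system is algebraically integrable exactly when it is resonant. In particular, a real system with $B\not\equiv0$ and $V=0$ is never algebraically integrable, as a contraction at a real point shows.

\subsection{Cycles and their periods}\label{cyc}

A \emph{cycle} is a closed loop on a nonstationary complex trajectory, avoiding the singularities. Its \emph{period} is the complex time needed to traverse it. In an algebraically integrable system, the return map of a cycle has finite order. This is because the coordinates on a transversal are algebraic over the integrals, so their images under all iterates are roots of fixed polynomials. A multiple of the cycle therefore persists on all nearby trajectories, also under a change of parameters. If the return map is the identity at $\ep=0$, it is the identity for small $\ep$. In a family of cycles of one Hamiltonian, the period is locally a function of the energy alone \cite{Gor}.

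Apply this to the fields $(\ep B,\ep^2V)$, that is, to high energies. At $\ep=0$ the trajectories are lines $x_0+tv$ with $v\cdot v=1$. Every loop in the $t$-plane along which the fields return to their initial values is a cycle. Keep $t=(x-x_0)\cdot v$ as the parameter on a perturbed trajectory of energy $\frac12$. Its transversal displacement is $\ep q+\ep^2q_2+\dots$, with $q,q_2\perp v$ and
\[
q''=B\times v,\qquad q_2''=-\nabla_\perp V+(\text{terms depending only on }B,q).
\]
If $v_\perp$ denotes the transversal velocity, the period is
\[
T=\oint\bigl(1-2\ep^2V-v_\perp\cdot v_\perp\bigr)^{-1/2}dt=\ep^2T_2+\ep^3T_3+\ep^4T_4+\dots
\]
The cycle must close and $T$ must be independent of the line. Expanding and integrating by parts, we obtain conditions of Poincar\'e--Melnikov type:
\begin{gather}
\oint B\times v\,dt=\oint t\,B\times v\,dt=0,\qquad\text{hence}\quad\oint A=\text{const},\label{C1}\\
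T_2=\oint\bigl(V+\tfrac12q'\cdot q'\bigr)dt=\text{const},\label{C2}\\
T_3=2\oint q\cdot\nabla V\,dt+(\text{terms depending only on }B,q)=\text{const}.\label{C3}
\end{gather}
Here ``const'' means locally constant as the line moves. The unspecified terms in \eqref{C3} vanish if $B$ is holomorphic inside the loop. For $B=0$ and single-valued $q_2$ we also have
\begin{equation}\label{C4}
T_4=\tfrac32\oint\bigl(V^2+q_2'\cdot q_2'\bigr)dt .
\end{equation}
The same conditions hold for planar systems.

\subsection{Three planar obstructions}\label{obs}

Consider first a planar system with $V=0$. Rescale it to $\dot x=\ep v$, $\dot v=B\times v$. At $\ep=0$ all trajectories are cycles, of period $2\pi/B_3(x)$. They persist, and their period depends only on the energy. Therefore:
\begin{itemize}
\item[(O1)] \emph{A planar system with $V=0$ and a nonconstant field is not algebraically integrable.}
\end{itemize}

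Next take the metric $2\,du\,dy$ and zero energy. Put $\theta_1=\log u$, $\theta_2=\log y$ and $dt=uy\,d\tau$. The equations become
\begin{equation}\label{tor}
\theta_1''=\beta\theta_1'-\partial_2W,\qquad \theta_2''=-\beta\theta_2'-\partial_1W,\qquad\theta_1'\theta_2'+W=0,
\end{equation}
where $\beta\,d\theta_1\wedge d\theta_2=F$ and $W$ is $uy$ times the potential. Monomials in $u,y$ may have rational exponents. The use of exponents to obstruct integrals recalls \cite{KT}.

Let $\beta=0$, and let $W$ depend only on $\eta=u^ay^b$ with $ab\ne0$. Then $k=a\theta_1'-b\theta_2'$ is conserved, and
\[
d\log(u^ay^{-b})=\frac{k\,d\eta}{\eta\sqrt{k^2-4abW(\eta)}} .
\]
If $W$ is rational with poles at $\eta=0$ and $\eta=\infty$, the right side is a nonzero holomorphic differential for generic $k$. It cannot be the logarithmic differential of an algebraic function. Therefore:
\begin{itemize}
\item[(O2)] \emph{Such a system \eqref{tor} is not algebraically integrable.}
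\end{itemize}

Finally let $m_i=u^{a_i}y^{b_i}$, $i=1,2$, with $a_1a_2<0$ and $b_1b_2<0$. Let $\beta$ and $W$ be homogeneous polynomials in $m_1,m_2$ of degrees $d$ and $2d$, and let $W$ contain both $m_1^{2d}$ and $m_2^{2d}$. Assume that $a_1b_2\ne a_2b_1$ and that the trajectories are algebraic. Give $\theta_1',\theta_2'$ weight $d$ and $m_1,m_2$ weight 1. Passing to the quotient by this scaling, we get a nonconstant rational integral $f(\theta_1',\theta_2',m_1,m_2)$ of weight zero. Let $k_i$ be its order along the irreducible divisor $m_i=0$ of the variety $\theta_1'\theta_2'+W=0$.

On the slice $\theta_1'=1$ the equations read $m_i'=(a_i+o(1))m_i$ near $m=0$. So $f$ is constant on $m_1=0$, and subtracting a constant we may assume $k_1\ne0$. The point $m=0$ is a saddle, and the axes are the only invariant analytic curves through it (Briot--Bouquet, see \cite{IY}). Hence $f$ is $m_1^{k_1}m_2^{k_2}$ times a unit, and $k_1a_1+k_2a_2=0$. The slice $\theta_2'=1$ gives $k_1b_1+k_2b_2=0$, a contradiction. The case $a_1b_2=a_2b_1$, $\beta=0$ is covered by (O2). Therefore:
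\begin{itemize}
\item[(O3)] \emph{Such a system \eqref{tor} is not algebraically integrable if $a_1b_2\ne a_2b_1$ or $\beta=0$.}
\end{itemize}

\section{Superintegrability for fields with singularities}\label{sing}

Let an algebraically integrable system have fields of the form \eqref{class}. In this section $B\equiv0$ is allowed. We examine each complex singular surface near a generic point, on an arbitrary sheet.

\subsection{Poles on curved surfaces}\label{curved}

Suppose that a meromorphic function $f$ has a pole of order $j$ on a surface that is not a plane. A line close to a generic tangent line meets the surface at two close points $t_1,t_2$. The residue of $f\,dt$ at $t_1$ grows like $(t_1-t_2)^{1-2j}$, so it is not constant.

By \eqref{C1}, $B$ has no poles on curved surfaces other than the cones $r_j=0$. By \eqref{C2}, the same holds for $V$. On a cone, a loop going twice around $t_1$ detects only the part of the integrand that is even in $r_j$. So the even part of $B$ is holomorphic there.

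\subsection{The cones}\label{cones}

Put the vertex at the origin. Write $r^2=2wy+z^2$ in complex linear coordinates, and set $z=y\phi$, $w=u-\frac12y\phi^2$. Then
\[
r^2=2uy,\qquad dx\cdot dx=2\,du\,dy+y^2d\phi^2 ,
\]
and the cone is $u=0$. Integrating termwise in $u$, we find a potential for the odd part of $F$ of the form
\begin{equation}\label{odd}
A=\sum_{\alpha\in\frac12+\mathbb Z}u^\alpha\bigl(a_\alpha(y,\phi)\,d\phi+b_\alpha(y,\phi)\,dy\bigr).
\end{equation}

Describe lines by $x_0\perp v$ and put $\ell^2=x_0\cdot x_0$. Then $r^2=t^2+\ell^2$, and the line is tangent to the cone when $\ell=0$. For the loop around both branch points and holomorphic $h$,
\begin{equation}\label{abel}
\oint\frac{h\,dt}{r}=2\pi\ii\,\langle h(\ii\ell\sin\chi)\rangle,\qquad
\oint h\,r\,dt=2\pi\ii\,\ell^2\langle\cos^2\!\chi\;h(\ii\ell\sin\chi)\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\chi$. If $h$ vanishes on the cone to a finite order $j\ge1$, the first integral has exact order $\ell^{2j}$ and is not constant.

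\paragraph{The monopole.}
Suppose that $B=O(r^{-3})$, so that $\alpha\ge-\frac12$ in \eqref{odd}. The unit tangent vectors of the cone are $\pm y^{-1}\partial_\phi+y_1\partial_y$ with $y_1$ arbitrary. Constancy of $\oint A$ at $\ell=0$ thus determines the term $\alpha=-\frac12$ up to a constant factor. The monopole $g\,x/r^3$ has such a term. It also satisfies \eqref{C1}, with
\begin{equation}\label{qm}
q_g=\frac{g\,r}{\ell^2}\,x_0\times v,\qquad q_g'\cdot q_g'=\frac{g^2}{\ell^2}-\frac{g^2}{r^2}.
\end{equation}
Subtract a suitable monopole. The remainder of \eqref{odd} vanishes by the remark after \eqref{abel}. Thus
\begin{equation}\label{loc}
B=g\,x/r^3+\tilde B,\qquad\tilde B\text{ holomorphic}.
\end{equation}

\paragraph{Stronger singularities.}
We now show that always $B=O(r^{-3})$ and $V=O(r^{-2})$. Otherwise the contraction by the similarities $u\mapsto\ep^2u$, $\phi\mapsto\phi_0+\ep\phi$ has $\sigma<-1$. The two kinds of terms in \eqref{odd} have weights $2\alpha+1$ and $2\alpha$, of different parity, so at most one term survives. A second contraction, by $(u,y)\mapsto(\ep u,\ep y)$, turns the coefficients into powers of $y$.

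If the limit has $A=0$, then $V$ is odd in $r$ by Section \ref{curved}. With $n$ even, $l\in\Q$ and $\gamma\ne0$, three possibilities remain:
\[
\begin{array}{llll}
\text{(a)}&A=0,&V=\gamma\,r^{-n-1}y^l,&n\ge2;\\
\text{(b)}&A=m\,dy/y,\quad m=\gamma\,r^{-n-1}y^{l+1},&V=c\,m^2/(uy),&n\ge0;\\
\text{(c)}&A=m\,d\phi,\quad m=\gamma\,r^{-n-1}y^{l+2},&V=c\,m^2/y^2,&n\ge2.
\end{array}
\]
On a tangent line $r=t$, $y=y_0+y_1t$ and $y^2\dot\phi=\pm y_0$. The integral $\oint V\,dt$ or $\oint A$ is proportional to $\binom ln y_0^{l-n}y_1^n$, multiplied by $1$, $y_1$ and $y_0$ in the three cases. It must be constant, so $l\in\{0,\dots,n-1\}$. Put $k=(n-1)/2$. Then $0<|l-k|\le k$.

Fix the energy $E$ and the momentum $p=p_\phi$. We obtain a system \eqref{tor} with
\[
W=\tfrac12p^2\,u/y-E\,uy+W_1 .
\]
By Section \ref{lim} we may set $p$ or $E$ equal to zero. The extreme monomial of $W_1$ will have a negative exponent of $u$. If its exponent of $y$ is negative, we set $p=0$. If it is positive, we set $E=0$. In both cases the sign conditions of (O3) hold.
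\begin{itemize}
\item[(a)] Here $\beta=0$ and $W_1\propto u^{-k}y^{l-k}$, so (O3) applies.
\item[(b)] Here $\beta\propto m\propto u^{-k-1}y^{l-k}$ and $W_1=cm^2$. For $c\ne0$, (O3) applies because $|l-k|<k+1$. For $c=0$, set $p=0$ and use (O1).
\item[(c)] Here $\beta=0$ and $W_1=(u/y)\bigl(pm+(c+\frac12)m^2\bigr)$. Its monomials are $u^{-k}y^{l-k}$ and $u^{-n}y^{2l+2-n}$.

For $c\ne-\frac12$ and $2l+2\ne n$, (O3) applies. For $c\neq-\frac12$ and $2l+2=n$, set $p=E=0$. Then $\theta_1'$ is constant and $\log y$ is a nonconstant affine function of $u^{-n}$, so the trajectories are not algebraic.

For $c=-\frac12$ and $l>k$, set $E=0$ and use (O3). For $c=-\frac12$ and $l<k$, the substitution $(u,y,p)\mapsto(\ep u,y/\ep,\ep^lp)$ removes only the term $p^2u/y$ in the limit, and (O3) applies.
\end{itemize}
All cases are contradictory. So the bounds hold, and so does \eqref{loc}.

\paragraph{The potential.}
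Write the odd part of $V$ as $f/r$ with $f$ holomorphic. Condition \eqref{C2} on the double loop, with \eqref{qm} and Section \ref{curved}, shows that the even part is $g^2/(2r^2)$ plus a holomorphic function. On the loop around both branch points, integrate the cross term in $q'\cdot q'$ by parts and use $(x_0\times v)\cdot(\tilde B\times v)=x_0\cdot\tilde B$. Condition \eqref{C2} becomes
\begin{equation}\label{mean}
\bigl\langle f(x)-g\cos^2\!\chi\;x_0\cdot\tilde B(x)\bigr\rangle=Q,\qquad x=x_0+\ii\ell\sin\chi\;v ,
\end{equation}
with a constant $Q$. This determines $f$, by the remark after \eqref{abel}. In particular
\begin{equation}\label{fsol}
f=Q+\tfrac12g\,x\cdot\tilde B\qquad\text{if $g=0$ or $\tilde B$ is constant.}
\end{equation}

In general, \eqref{mean} at $\ell=0$ gives $f=Q+\frac12g\,x\cdot\tilde B+r^2f_1$. The terms of order $\ell^2$ then give
\[
8f_1=g\,\bigl(x\cdot\partial_v^2\tilde B+4\,v\cdot\partial_v\tilde B\bigr)
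\]
on the cone, for every unit tangent vector $v$. Replace $v$ by $v+\mu x$ and take the coefficient of $\mu^2$. Along a generator $x=\lambda e$, the function $\psi(\lambda)=e\cdot\tilde B(\lambda e)$ satisfies $g(\lambda\psi''+4\psi')=0$. Hence
\begin{equation}\label{psi}
\psi=c_0+c_1\lambda^{-3}\qquad\text{if }g\neq0 .
\end{equation}

\subsection{Poles on planes}\label{planes}

Let $f=s^{-j}f_0+\dots$ near a plane $s=0$, and let $s=\mu t$ on a line. As $\mu\to0$, the residues of $f\,dt$ and $tf\,dt$ have leading terms proportional to $\mu^{-j}\partial_v^{j-1}f_0$ and, for $j\ge2$, $\mu^{-j}\partial_v^{j-2}f_0$. By \eqref{C1} and \eqref{C2} we obtain the following.
\begin{itemize}
\item[(P)] \emph{If $B$ has a pole of order $j$, the leading coefficient of $B\times v$ is a polynomial of degree at most $j-3$ along generic lines of the plane. If only $V$ has a pole, its leading coefficient is a polynomial of degree at most $j-2$ along them.}
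\end{itemize}

\paragraph{Nonisotropic planes.}
Let $s$ be the normal coordinate. Suppose that $B$ has a pole, necessarily of order at least 3, or that $V$ has a pole of order at least 3. The contraction at a generic point is $A=s^\sigma a$, $V=cs^{2\sigma}$, with a constant tangent vector $a$. Here $\sigma\le-\frac32$, and $\sigma\le-2$ if $a\ne0$. The tangential momentum $p$ is conserved, and $s$ moves in the potential
\[
U=(p\cdot a)\,s^\sigma+(c+\tfrac12a\cdot a)\,s^{2\sigma}.
\]
One tangential coordinate is linear in time. So time is an algebraic function on the curve $\dot s^2=2(E-U)$, and by taking a trace it is rational there. It has two simple poles, over $s=\infty$, and thus has degree 2.

If $U$ has a pole of order at least 3, time has local degree at least 3 over $s=0$, which is impossible. Otherwise $U=(p\cdot a)/s^2$. Then $s^2$ is quadratic in $t$, and the tangential coordinates contain the logarithm $a\int dt/s^2$. This is also impossible.

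So $B$ is holomorphic and $V=c/s^2+c'/s+\dots$ The residue $\partial_vc/\mu^2+c'/\mu$ must be constant. Thus \emph{$V$ is $c/s^2$ plus a holomorphic function, with $c$ constant.}

\paragraph{Isotropic planes.}
Suppose that $B$ or $V$ has a pole on an isotropic plane. After a real motion the plane is $w=x_1+\ii x_2=0$; put $\bar w=x_1-\ii x_2$. Near a generic real point of the $x_3$-axis the fields are real and meromorphic on every sheet. Take a sheet on which the pole occurs and contract at that point. The limit is real, rational and independent of $x_3$.

By (P), the leading coefficient vanishes on the axis to order at most $j-3$ for $B$, or $j-2$ for $V$. Hence $\sigma\le-1$, and $\sigma\le-2$ if $B$ has the pole. If $\sigma=-1$, the limit has $B=0$ and its potential keeps the pole, of order $j\ge2$. Then $w\bar wV$ is a rational function of $w/\bar w$ with a pole at $0$ and, by reality, at $\infty$. This contradicts (O2).

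Let $\sigma<-1$. A term $c/s^2$ has the wrong degree, so the limit fields are Laurent polynomials in $w,\bar w$. The motion in the plane has field $B_3$ and potential $V+\frac12(p_3+A_3)^2$, with $A_3$ homogeneous. Set $p_3=0$, unless this makes the motion free; in that case take $p_3\ne0$ and the potential $p_3A_3$. We get a nontrivial real homogeneous planar system $(B_3,U)$ with $\sigma\le-1$.

The residue of $w^{-j}\bar w^{\,l}dt$ at $w=0$ is proportional to $\binom l{j-1}$. Different monomials of the same degree cannot cancel, since they give different powers of $\dot w$. So \eqref{C1}, or \eqref{C2} when $B_3=0$, shows that $B_3$, respectively $U$, contains a monomial with $j\ge1$ and $l\ge0$.

Write the system in the form \eqref{tor}. The exponents of $\beta$ and the halved exponents of $W$ lie on a line $a+b=\sigma+1\le0$. By reality the extreme ones are $(a,b)$ and $(b,a)$. We have just seen that $b>0$, hence $a<0$. If $W$ contains the extreme monomials, (O3) applies; note that $a+b=0$ occurs only with $\beta=0$. If it does not, the contraction by $(w,\bar w)\mapsto(\ep w,\bar w/\ep)$ has $U=0$ and a nonconstant field, contrary to (O1). Thus \emph{there are no poles on isotropic planes.}

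\subsection{Global form of the fields}

By \eqref{loc} and analytic continuation, the part of $B$ that is odd in $r_j$ equals $g_j(x-a_j)/r_j^3$. After subtracting these terms we are left with a rational field without poles, that is, a polynomial $B_0$.

Suppose that $g_1\ne0$ and put $a_1=0$. On a generic generator of the first cone,
\[
\psi(\lambda)=e\cdot B_0(\lambda e)-\sum_{j\ge2}\frac{g_j\,e\cdot a_j}{(a_j\cdot a_j-2\lambda\,e\cdot a_j)^{3/2}} .
\]
The branch points are distinct, so \eqref{psi} forces $g_j=0$ for $j\ge2$. This proves Theorem \ref{T1}.

Put the monopole at the origin. If $g=0$ or $B_0$ is constant, the same reasoning with \eqref{fsol} gives
\begin{equation}\label{Vform}
V=\frac{g^2}{2r^2}+\frac{g\,B_0\cdot x}{2r}+\sum_j\frac{Q_j}{r_j}+\sum_i\frac{c_i}{s_i^2}+P(x).
\end{equation}
Here the $s_i=0$ are distinct nonisotropic complex planes and $P$ is a polynomial.

\section{Superintegrability for fields growing at infinity}\label{inf}

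Suppose that the contraction at infinity has $\sigma>1$. Its magnetic field is polynomial by Theorem \ref{T1}. By \eqref{Vform}, applied to the contraction, its potential is a homogeneous polynomial of degree $k=2\sigma$. This polynomial is nonzero by Section \ref{lim}, so $k\ge3$. We show first that \emph{all cycles of this homogeneous system have period zero.}

Let $\Sigma$ be a generic complex energy level. It is a smooth rational variety. Let $t$ be the time measured from the section $x_1=0$, and let $\Psi$ be the local projection onto the section along trajectories. The map $\Psi$ is algebraic, and the symplectic form satisfies $\omega-\Psi^*\omega=\pm dH\wedge dt$. So $dt|_\Sigma$ is an algebraic form. The mean of its branches is a closed rational form equal to $dt$ on trajectories. Since $\Sigma$ is rational, this form can be written as
\begin{equation}\label{time}
dG+\sum_i\gamma_i\,d\log f_i ,
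\end{equation}
with rational functions $G,f_i$ and constants $\gamma_i$ independent over $\Q$. Time has no residues at points of $\Sigma$. Therefore the zeros and poles of each $f_i$ are invariant under $\xi$.

For any $f$ with this property, $h=\xi f/f$ is a regular function on $\Sigma$. Give $x$ weight 1 and $v$ weight $k/2$. Since $H$ is irreducible, the weight is additive on products of functions on $\Sigma$. The field $\xi$ raises it by at most $k/2-1$. So $h$ is a polynomial in $x$ alone, of degree at most $k/2-1$.

Let $\Gamma$ be the $\Q$-span of all these forms $h\,dt$. On a generic compactified trajectory they have rational residues, which determine them. So forms in $\Gamma$ that are independent over $\Q$ are independent over $\C$. With $\zeta=e^{\ii\pi/k}$, the symmetry
\[
x\mapsto\zeta^2x,\qquad v\mapsto-v,\qquad dt\mapsto\zeta^{2-k}dt
\]
acts on $\Gamma$. Its eigenvalues have the form $\zeta^j$ with $2-k\le j\le0$. They are also closed under complex conjugation, because $\Gamma$ is a rational representation. So the action is trivial.

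Now average \eqref{time}, restricted to trajectories, over this symmetry. The form $dt$ averages to zero, while the logarithmic part is unchanged. Hence the logarithmic part is exact on generic trajectories, and so is $dt$. By Section \ref{cyc}, every cycle has period zero.

There are now two cases.
\begin{itemize}
\item The contraction has $B=0$. Let $e$ be a real unit vector at which $|V|$ is maximal. The line $x=se$ is invariant, and on it $dt=ds/\sqrt{2(E-V(e)s^k)}$. This is a nonzero holomorphic differential, so it has a nonzero period. This is a contradiction.

\item The contraction has $B\not\equiv0$. Then the original field is unbounded. Under the hypothesis of Theorem \ref{T2}, the contraction therefore has $V\ge0$. Consider all real homogeneous polynomial systems, other than free motion, that are algebraically integrable, have $V\ge0$ and have only zero periods. Choose one whose space $L$ of real translational symmetries has maximal dimension. It has $V\not\equiv0$ by Section \ref{lim}.

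If $V(e)=0$ for a real $e\notin L$, contract at the point $e$. The limit is invariant under $L+\R e$. It has only zero periods, since multiples of its cycles persist for $\ep\ne0$. This contradicts the choice of $L$. So $V>0$ outside $L$, and modulo $L$ the real energy levels are compact. By Poincar\'e recurrence, a generic trajectory, being algebraic, is periodic modulo $L$. Its shift along $L$ over a period is zero, because an algebraic curve invariant under a translation is a line parallel to it. We have a cycle of positive period, again a contradiction.
\end{itemize}
Thus, \emph{under the hypotheses of Theorem \ref{T2}, $B_0$ is constant and $V$ has the form \eqref{Vform} with $\deg P\le2$.}

\section{Superintegrability for a uniform field with at most one monopole}

We first apply \eqref{C3} to small loops inside which $B$ is holomorphic.

Let $Q_j\neq0$ at a point $a_j$ that carries no monopole, and measure $x_0$ from $a_j$. On a line tangent to the cone we have $v\times x_0=\pm\ii x_0$, and
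\[
\oint q\cdot\nabla\frac1{r_j}\,dt=-\pi\ii\,(B\times v)\cdot x_0=\pm\pi\,B\cdot x_0 .
\]
So $B\cdot(x-a_j)$ is constant on the cone. Along a generic generator, a monopole contributes a branched function and $B_0$ a linear one. Hence $B\equiv0$, which is excluded. \emph{A Coulomb term can occur only at the monopole.}

For a term $c_i/s_i^2\ne0$, with $n=\nabla s_i$, we have
\[
\oint q\cdot\nabla s_i^{-2}\,dt=-2\pi\ii\,\frac{n\cdot(B\times v)}{(n\cdot v)^3}.
\]
This is constant only if $B\parallel n$ on the whole plane. \emph{An inverse square term requires $g=0$ and a plane orthogonal to $B_0$.}

\subsection{The uniform field}

Let $B=(0,0,b)$, so that $V=P+\sum_ic_i/(x_3-z_i)^2$. If there are no poles, the system is linear. It is then of type (I) by Section \ref{lim}.

Suppose that $c_1\ne0$, and let $S$ be the Hessian of $P$. For $h=(h_1,h_2,0)$, contract with ratio $\ep$ about the point $\ep^{-3}h+(0,0,z_1)$, after subtracting the value of $P$ there. The limit has $B=0$ and $V=c_1/x_3^2+Sh\cdot x$. In it $x_1$ is a polynomial in time, so time is a rational function on the phase curve of $x_3$. If $(Sh)_3\ne0$, this function has one simple pole but is ramified over $x_3=0$, which is impossible. Hence $V=V_1(x_1,x_2)+U(x_3)$.

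The period of a small loop around $z_i$ is $\oint dx_3/\sqrt{2(E_3-U)}$, where $E_3$ is the energy of the motion along $B$. It depends only on the total energy, so it is independent of $E_3$. Expanding at $E_3=\infty$, we find that every power $U^n$ has zero residue at $z_i$. This means that $x_3-z_i$ is an odd function of the local coordinate $U^{-1/2}$. So $U$ is even about $z_i$ (compare \cite{CV}). Two such centres would make the rational function $U$ periodic. There is thus one pole, which is real, and after a shift $U=\frac12\kappa x_3^2+c/x_3^2$. Rescaling $x_3$ alone sends $c$ to zero, so the system with $c=0$ is resonant. We have arrived at (II).

Conversely, consider a system of type (I) or (II). In case (II), the functions $x_3^2$, $x_3v_3$ and $v_3^2+2c/x_3^2$ satisfy the same linear equations as for $c=0$; use them in place of $x_3,v_3$. In both cases $\xi$ acts on a finitely generated algebra of transcendence degree 6, whose elements are polynomial in $v$. The action is either locally nilpotent, or diagonalizable with commensurable eigenvalues of both signs. Its kernel therefore has transcendence degree 5. So \emph{(I) and (II) are maximally superintegrable.}

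\subsection{The monopole}

System (III) is maximally superintegrable by \cite{MC}, see also \cite{MSW}. We check (IV) first, since it will serve for comparison. Put
\[
J=x\times v+g\frac xr,\qquad H_0=\frac12v\cdot v+\frac{g^2}{2r^2}+\frac\kappa2r^2 ,
\]
where $v$ is the velocity in the monopole field alone. The Hamiltonian of (IV) is $H_0+\Omega J_3$.

Under $H_0$ the vector $J$ is conserved. Moreover $\ddot r=|J|^2/r^3-\kappa r$, and $e=x/r$ satisfies $\dot e=J\times e/r^2$. It follows that
\[
X_\pm=\Bigl[\Bigl(e\cdot v\pm\frac{\ii|J|}r\Bigr)^2+\kappa r^2\Bigr]\bigl(|J|^2e_3-gJ_3\mp\ii|J|\,(J\times e)_3\bigr)^2
\]
are conserved. Their sum $X$ is even in $|J|$, hence polynomial in the momenta. It commutes with $J_3$ but not with $|J|^2$. So $H_0,J_3,|J|^2,X$ are four independent integrals of (IV), all commuting with $J_3$.

For $\Omega=0$ a fifth integral is $J_1$. For $\kappa>0$, the functions $Y_\pm=H_0-\kappa r^2\pm\ii\sqrt\kappa\,x\cdot v$ satisfy $\dot Y_\pm=\pm2\ii\sqrt\kappa\,Y_\pm$, while $J_1+\ii J_2$ rotates with frequency $\Omega$. If $\Omega/\sqrt\kappa$ is a nonzero rational number, a product $(J_1+\ii J_2)^mY_\pm^n$ with $m,n>0$ is an integral. It does not commute with $J_3$, so it is independent of the other four. Thus \emph{(IV) is maximally superintegrable.}

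Now take any maximally superintegrable system with $B=g\,x/r^3+B_0$, $g\ne0$, $B_0=(0,0,2\Omega)$. Its potential differs from that of (IV) with $\kappa=\Omega^2$ by
\[
U=Q/r+\tfrac12x\cdot Sx+\lambda\cdot x+\text{const},
\]
with a symmetric matrix $S$ and a vector $\lambda$. On a large circle $|t|=R$ we may take $q=q_g+\frac12t^2B_0\times v$. Subtracting the conditions \eqref{C3} for the two systems, we find that
\[
\oint q\cdot\nabla U\,dt=\pi\ii\,(x_0\times v)\cdot(gSx_0+g\lambda+QB_0)
\]
is constant. So $S$ is a multiple of the identity and
\begin{equation}\label{lam}
g\lambda+QB_0=0 .
\end{equation}
Thus $V$ is the expression in (IV), for some $\kappa$, plus $Q/r+\lambda\cdot x$. For $\Omega\ne0$, the contraction at infinity is an isotropic oscillator in a rotating frame. Its frequencies are $\sqrt\kappa$ and $\sqrt\kappa\pm\Omega$, and it is not diagonalizable if $\kappa=0$. It must be resonant, so $\kappa$ and $\Omega$ satisfy the condition in (IV).

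It remains to use the constancy of $T_4$. Treat $g,\Omega,\kappa,Q,\lambda$ as independent parameters. Define $T$ as the time needed to go once around $|t|=R$, starting on the line with $v_\perp=0$, whether or not the trajectory closes. Then $T_4$ is a polynomial in the parameters. It has order four if $g,\Omega$ are given order one and $\kappa,Q,\lambda$ order two.

The parameters $g,Q,\Omega,\lambda,\kappa$ have length dimensions $1,1,-1,-1,-2$. A monomial of dimension $d$ has a coefficient homogeneous of degree $1-d$ in $(x_0,R)$. For our system, the terms of each dimension $d\ne1$ must therefore add up to zero. The same holds with $Q=\lambda=0$, since that system is (IV). So it also holds for the terms containing $Q$ or $\lambda$.

Among these, only $Q\lambda$ has dimension 0. When $\Omega=0$ and $\lambda=0$, only $Q\kappa$ has dimension $-1$. Both coefficients can be computed with $B=0$. Insert $V=Q/r+\lambda\cdot x+\frac12\kappa r^2$ and $q_2'=\bigl(Qx_0/(\ell^2r)-\lambda_\perp-\kappa x_0\bigr)t$ into \eqref{C4}. The two terms are
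\[
9\pi\ii\,Q\,\bigl(\lambda\cdot x_0+\tfrac12\kappa\ell^2\bigr).
\]
Hence $Q\lambda=0$. With \eqref{lam} this gives $\lambda=0$ and $Q\Omega=0$. If $Q=0$, we have (IV). If $Q\ne0$, then $\Omega=0$ and $\kappa=0$, and we have (III). This completes the proof of Theorem \ref{T2}.

\section{Conclusions}

For any real analytic fields with $B\not\equiv0$, five polynomial integrals force the fields and the trajectories to be algebraic (Section \ref{alg}). In particular, the nonpolynomial fifth integrals found in \cite{MSW} for the uniform and the periodic field cannot be replaced by polynomial ones of any order.

Within the class \eqref{class}, the only possible singularity of the magnetic field is one Dirac monopole. Dipoles, higher multipoles and pairs of monopoles are excluded for every potential in the class. So is the additional field component, labelled $b_n$, of the minimally superintegrable system in \cite{BS}, for which a higher order integral was left open.

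Under the growth condition of Theorem \ref{T2}, the maximally superintegrable systems are:
\begin{enumerate}
\item The resonant linear systems in a uniform field.
\item The same with an inverse square term whose singular plane is orthogonal to the field.
\item The Kepler problem with a monopole.
\item The isotropic oscillator with a monopole, possibly in a resonant uniform field.
\end{enumerate}

The restriction to a class of fields cannot simply be dropped. Let $H=\frac12p\cdot p+p_2u(x_1)$, where $u+u^3=x_1$. The field $B=(0,0,u')$ is smooth, bounded and nonconstant, and it branches on complex planes. The quantities $p_2$, $p_3$ and $\frac12p_1^2+p_2u$ are conserved, and $dt=-(1+3u^2)\,dp_1/p_2$. So along a trajectory $x_2$ and $x_3$ are polynomials in $p_1$. Their constant terms, multiplied by powers of $p_2$, are two further polynomial integrals.

We have not proved that the growth condition is superfluous. By Section \ref{inf}, an exception within \eqref{class} would have a polynomial part $B_0$ of degree $m\ge1$ and a potential falling like $-|x|^{2m+2}$ in an open cone of directions. The quantum problem, in which the potential may depend on $\hbar$, is not treated here.

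\begin{thebibliography}{99}
\bibitem{MSVW} A. A. Makarov, J. A. Smorodinsky, Kh. Valiev and P. Winternitz, Nuovo Cimento A 52 (1967) 1061.
\bibitem{Evans} N. W. Evans, Phys. Rev. A 41 (1990) 5666.
\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, J. Phys. A 46 (2013) 423001.
\bibitem{BW} J. B\'erub\'e and P. Winternitz, J. Math. Phys. 45 (2004) 1959.
\bibitem{EM} T. Ekelchik and A. Marchesiello, Superintegrable 2D systems in magnetic fields with a parabolic type integral, arXiv:2604.20465.
\bibitem{MSW} A. Marchesiello, L. \v Snobl and P. Winternitz, Three-dimensional superintegrable systems in a static electromagnetic field, arXiv:1507.04632.
\bibitem{MS20} A. Marchesiello and L. \v Snobl, Classical superintegrable systems in a magnetic field that separate in Cartesian coordinates, arXiv:1911.01180.
\bibitem{KMS} O. Kub\r u, A. Marchesiello and L. \v Snobl, J. Phys. A 54 (2021) 425204.
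\bibitem{BS} S. Bertrand and L. \v Snobl, On rotationally invariant integrable and superintegrable classical systems in magnetic fields with non-subgroup type integrals, arXiv:1812.09399.
\bibitem{BKS} S. Bertrand, O. Kub\r u and L. \v Snobl, On superintegrability of 3D axially-symmetric non-subgroup-type systems with magnetic fields, arXiv:2008.01987.
\bibitem{LMV} S. Labelle, M. Mayrand and L. Vinet, J. Math. Phys. 32 (1991) 1516.
\bibitem{MS18} A. Marchesiello and L. \v Snobl, An infinite family of maximally superintegrable systems in a magnetic field with higher order integrals, arXiv:1804.03039.
\bibitem{MC} H. V. McIntosh and A. Cisneros, J. Math. Phys. 11 (1970) 896.
\bibitem{Zig} S. L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.
\bibitem{MPY} A. J. Maciejewski, M. Przybylska and H. Yoshida, arXiv:nlin/0701057.
\bibitem{Mat} V. S. Matveev, Real-analyticity of 2-dimensional superintegrable metrics and solution of two Bolsinov--Kozlov--Fomenko conjectures, arXiv:2501.18485.
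\bibitem{Kru} M. Kruskal, J. Math. Phys. 3 (1962) 806.
\bibitem{Bon} P. Bonnet, Minimal invariant varieties and first integrals for algebraic foliations, Bull. Braz. Math. Soc. 37 (2006) 1.
\bibitem{Gor} W. B. Gordon, On the relation between period and energy in periodic dynamical systems, J. Math. Mech. 19 (1969) 111.
\bibitem{KT} V. V. Kozlov and D. V. Treshchev, Math. USSR Izv. 34 (1990) 555.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, Lectures on Analytic Differential Equations, American Mathematical Society, 2008.
\bibitem{CV} O. A. Chalykh and A. P. Veselov, A remark on rational isochronous potentials, J. Nonlinear Math. Phys. 12, Suppl. 1 (2005) 179.
\end{thebibliography}

\end{document}
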